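# Kummer theory for semisimple abelian Anderson modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pink determined the adelic Kummer group of points on a single Drinfeld module, using open image theorems. We determine it, up to commensurability, for every point on every semisimple abelian Anderson module over a finitely generated field, in any dimension and any characteristic. The answer is the Tate module of the smallest connected algebraic subgroup with dense torsion that contains the point modulo torsion. This subgroup need not be a submodule. The proof uses no open image theorem.

## 1. Introduction

### 1.1. Setting

Let $K$ be a finitely generated field of characteristic $p$, and put $G=\operatorname{Aut}(\bar K/K)$. Unadorned tensor products are over $\mathbb F_p$. Algebraic subgroups are reduced and defined over $\bar K$. An isogeny is a surjective homomorphism with finite kernel.

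A *coefficient ring* is a finite product $A$ of one-dimensional normal domains of finite type over $\mathbb F_p$. Its *primes* are its maximal ideals. An *abelian $A$-module* over $K$ is a group $E\cong\mathbb G_{a,K}^d$ with an action of $A$ whose motive
$$M(E)=\operatorname{Hom}_K(E,\mathbb G_a)$$
is finitely generated over $K\otimes A$. We impose no condition on $\operatorname{Lie}E$. The definition covers Drinfeld modules, abelian $t$-modules, abelian Anderson modules, and products of these with different coefficient rings.

We call $E\ne0$ *simple* if its only connected $A$-stable algebraic subgroups are $0$ and $E$. We call $E$ *semisimple* if over $\bar K$ it receives an $A$-linear isogeny from a product of simple modules.

A prime $\mathfrak p$ is *good* if $\mathfrak p\operatorname{Lie}E=\operatorname{Lie}E$. A non-zero-divisor $a\in A$ is *good* if it lies only in good primes. For an Anderson module, good means prime to the characteristic. A *good torsion point* is a point killed by a good element. Let $L$ be the field generated over $K$ by these points, and put
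$$T(E)=\varprojlim_{a\text{ good}}E[a]=\prod_{\mathfrak p\text{ good}}T_{\mathfrak p}E.$$

For $x\in E(K)$ choose points $x_a$, for $a$ good, with $x_1=x$ and $bx_{ab}=x_a$. Put $\kappa_x(g)=(gx_a-x_a)_a\in T(E)$. On $G_L=\operatorname{Aut}(\bar K/L)$ this is a homomorphism, independent of the choices. Its image is the *Kummer group*
$$\Delta_x=\kappa_x(G_L)\cong\operatorname{Gal}\bigl(L(x_a:a\text{ good})/L\bigr).$$

### 1.2. Previous results

The model is the theory of Bashmakov and Ribet [Ri] over number fields. Special cases for Drinfeld modules are due to Chi–Li [CL], Li [Li] and Häberli [Hä].

The strongest result I know is Pink's [P3, Theorems 1.6, 5.1, 6.6, 6.7]. It determines $\Delta_x$ up to commensurability when $E=\phi^d$ is a power of one Drinfeld module. It assumes either that $A$ is the centre of $\operatorname{End}_{\bar K}(\phi)$ or that the module generated by the coordinates of $x$ satisfies an independence condition. The proof rests on the adelic open image theorems of Pink–Rütsche [PR] and Devic–Pink [DP].

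Since then, Mornev and Pink [MP] have treated local fields, and Bondarewicz and Krasoń [BK] have applied the one-module theorem to reduction maps on products. Duan and Fang [DF] have described the Galois action on the torsion of a product of two Drinfeld modules of generic characteristic. I know of no open image theorem, and no Kummer theorem, for general simple modules of dimension greater than one.

### 1.3. New results

Call a connected algebraic subgroup $H\subset E$ *special* if its good torsion points are Zariski dense in it. For any connected algebraic subgroup $H$, put
$$T(H)=\{(y_a)\in T(E): y_a\in(a^{-1}H)^0\text{ for all good }a\},$$
where $(\ )^0$ denotes the identity component. If $H$ is $A$-stable, this is its usual Tate module.

**Theorem A.** *Let $E$ be a semisimple abelian $A$-module over $K$, and let $x\in E(K)$.*

1. *There is a smallest special subgroup $H_x$ with $x\in H_x+E_{\rm tors}$.*
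2. *The groups $\Delta_x$ and $T(H_x)$ are commensurable.*
3. *The group $\Delta_x$ is open in $T(E)$ if and only if $H_x=E$.*

For $E=\phi^d$ this answers the question of [P3] with no hypothesis on endomorphisms or on the points. Here are two explicit cases outside the scope of [P3].

Call two Drinfeld modules $\phi,\psi$ *related* if $f\alpha=\beta f$ for some nonzero $f\in\bar K[\tau,\tau^{-1}]$ and some $\alpha\in\operatorname{End}_{\bar K}(\phi)$, $\beta\in\operatorname{End}_{\bar K}(\psi)$ of positive degree in $\tau$. Here $\tau$ is the $p$-power map.

**Corollary B.** *Let $\phi_1,\dots,\phi_n$ be pairwise unrelated Drinfeld modules over $K$, with arbitrary coefficient rings and characteristics, and let $x_i\in\phi_i^{d_i}(K)$. Then $\Delta_{(x_1,\dots,x_n)}$ is open in $\prod_i\Delta_{x_i}$.*

**Corollary C.** *Let $C$ be the Carlitz $\mathbb F_q[t]$-module over $K\supset\mathbb F_q(\theta)$, in generic characteristic. Let $n_1,\dots,n_l$ be distinct positive integers prime to $p$. For each $i$ take $d_i$ points of $C^{\otimes n_i}(K)$ that are linearly independent over $\mathbb F_q[t]$. Then the joint Kummer group of all these points is open in $\prod_iT(C^{\otimes n_i})^{d_i}$.*

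Section 7 shows that special subgroups cannot be replaced by submodules, and that semisimplicity cannot be dropped. As in [P3], the characteristic prime is excluded. The indices are not made effective.

We follow Ribet's scheme, but replace the open image theorem by two results proved for every semisimple module, after an isogeny. Theorem 4.1 describes the closed ring generated by $G$ on $T(E)$. Theorem 5.1 bounds the cohomology of $\operatorname{Gal}(L/K)$.

## 2. Preliminaries

A module over a product of rings is a product of modules over the factors. In §§2–3 we therefore take $A$ to be a domain, with fraction field $F$, unless stated otherwise. Fix $t\in A$ with $A$ finite over $\mathbb F_p[t]$. Write $M=M(E)$, with $\tau m=m^p$.

### 2.1. Motives

We recall standard facts [An, §1], none of which needs a condition on $\operatorname{Lie}E$.

The functor $M$ is an anti-equivalence between the groups $\mathbb G_a^d$ and the free $K[\tau]$-modules of finite rank. The $K[t]$-torsion of $M$ is finite-dimensional and $\tau$-stable, hence zero. The quotient $M/K\tau M$ is dual to $\operatorname{Lie}E$. It follows that $M$ is projective over $K\otimes A$, of constant rank $r$, and that every nonzero $a\in A$ acts as an isogeny.

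Conversely, a $\bar K[t][\tau]$-module that is finitely generated over $\bar K[\tau]$ and torsion-free over $\bar K[t]$ is free over $\bar K[\tau]$. Indeed, its $\bar K[\tau]$-torsion is finite-dimensional and $t$-stable.

Maps that commute with $\tau$ and are linearly independent over the Frobenius-fixed scalars stay independent over all scalars: apply $\tau$ to a shortest relation. Thus $K\otimes\operatorname{Hom}_A(E,E')$ embeds in $\operatorname{Hom}_{K\otimes A}(M(E'),M(E))$, and $\operatorname{Hom}_A(E,E')$ is finitely generated over $A$.

A finite-dimensional $K[\tau]$-module $N$ is *étale* if $K\tau N=N$. We use the following equivalence [Ka, 4.1.1].

**(K)** The functor $W\mapsto\operatorname{Hom}_G(W,K^{\rm sep})$ is an exact, dimension-preserving anti-equivalence from finite continuous $\mathbb F_p[G]$-modules to étale modules. It extends to coefficients in a finite field $k$ or in $k[[\pi]]$, compatibly with tensor products, duals and extension of coefficients.

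A prime $\mathfrak p$ is good if and only if $M/\mathfrak pM$ is étale, that is, if and only if $T_{\mathfrak p}E$ has full rank $r$. So almost all primes are good, and isogenous modules have the same good primes. For good $\mathfrak p$,
$$M/\mathfrak p^jM=\operatorname{Hom}_G(E[\mathfrak p^j],K^{\rm sep}).$$
We write $V_{\mathfrak p}E=T_{\mathfrak p}E\otimes_AF$.

An additive function vanishing on $E[\mathfrak p]$ lies in $\mathfrak pM(E_{\bar K})$. This gives:

**(D)** The sum of the $E[\mathfrak p]$ over any cofinite set of good primes is Zariski dense in $E$.

A connected $A$-stable subgroup $H\subset E$ is isomorphic to some $\mathbb G_a^{d'}$ over $\bar K$, and its motive is a quotient of $M(E_{\bar K})$. If $H$ is $G$-stable, it is therefore an abelian $A$-module over a finite purely inseparable extension of $K$. Good primes of $E$ are good for $H$.

### 2.2. Frobenius elements

Spread $E$ out over a normal affine $\mathbb F_p$-variety $U$ with function field $K$, so that its motive is finite projective over $\mathcal O(U)\otimes A$. A *point* $v$ of $U$ means a point with values in any finite field $\mathbb F_{p^f}$.

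The characteristic polynomial $P_v$ of $\tau^f$ on the motive of the reduction $E_v$ lies in $A[X]$. Let $a_v,d_v\in A$ be the trace and determinant of $\tau^f$.

**(F1)** A prime $\mathfrak p$ is good for $E_v$ if and only if $d_v\notin\mathfrak p$. It is good for $E$ if and only if it is good for some $E_v$, and it is then good on a dense open subset of $U$.

**(F2)** A Frobenius element $\gamma_v\in G$ has characteristic polynomial $P_v$ on $T_{\mathfrak p}E$ whenever $\mathfrak p$ is good for $E_v$. The Frobenius elements from any dense open subset of $U$ are dense in the image of $G$ on any finite product of good Tate modules.

**(F3)** Every root $\alpha$ of $P_v$ satisfies $|\alpha|_w>1$ at every place $w$ of $\bar F$ that is not integral on $A$.

The first two statements are standard; the density is Chebotarev's theorem [Se]. For (F3), note that $M(E_v)$ is finite over $\mathbb F_p[\tau^f]$. So $t$ satisfies a monic equation over that ring. Evaluating on an eigenvector shows that $t$ is integral over $\mathbb F_p[\alpha]$. Since $|t|_w>1$, we get $|\alpha|_w>1$.

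In particular $P_v(1)\ne0$, and $d_v$ is neither zero nor a root of unity.

### 2.3. Split modules

Put $\mathcal M=M(E_{\bar K})\otimes_{\bar K[t]}\bar K(t)$, with its actions of $\bar K(t)$, $A$ and $\tau$. Call $E$ *strongly simple* if $\mathcal M$ is simple with endomorphism ring $F$. A *split* module is a product $\prod E_i$ of strongly simple $A_i$-modules, regarded as a module over $\prod A_i$.

**Lemma 2.1.** *Let $E$ be semisimple over a coefficient ring $A$. After a finite extension of $K$ there are a split $A'$-module $E'$, a finite homomorphism $A\to A'$, and an $A$-linear isogeny $E'\to E$.*

*Proof.* We may assume that $E$ is simple and $A$ is a domain, and work over $\bar K$. For a submodule $\mathcal N\subset\mathcal M$, the quotient $M/(M\cap\mathcal N)$ is free over $\bar K[\tau]$ by §2.1. It is thus the motive of a connected $A$-stable subgroup. Hence $\mathcal M$ is simple, and its endomorphism ring is a division algebra, of finite dimension over $F$ by §2.1.

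Let $F'$ be a maximal subfield of this algebra, and let $A'$ be the integral closure of $A$ in $F'$. The module $A'M\subset\mathcal M$ is finitely generated over both $\bar K[t]$ and $\bar K[\tau]$. So it is the motive of an abelian $A'$-module $E'$, and the inclusion $M\subset A'M$ gives the isogeny. Since $F'$ is its own centralizer, $E'$ is strongly simple. ∎

### 2.4. Bounded denominators

Choose a separating transcendence basis $\xi=(\xi_1,\dots,\xi_\delta)$ of $K$, and put $K_0=\mathbb F_p(\xi)$. Let $\mathcal F_c$ be the group of elements of $\bar K$ that are integral over $\mathbb F_p[\xi]$ and have degree at most $c$ for every extension of the total degree valuation. Every element of $\bar K$ lies in some $\mathcal F_c$ after multiplication by a nonzero polynomial.

If $K_1/K_0$ is finite separable, the trace maps $K_1\cap\mathcal F_c$ to polynomials of degree at most $c$. Pairing with an integral basis of $K_1/K_0$ shows that $K_1\cap\mathcal F_c$ is finite.

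For Drinfeld modules, part (b) below is due to Poonen [Po] and Wang [Wa]. See [Ku] for $t$-modules.

**Lemma 2.2.**

(a) *For each $m\in M$ there are $0\ne h\in\mathbb F_p[\xi]$ and $c$ with $h\,m(E_{\rm tors})\subset\mathcal F_c$.*

(b) *A finitely generated submodule $\Lambda\subset E(K)$ has finite index in its division hull $\Lambda'=\{y\in E(K):ay\in\Lambda\text{ for some }a\ne0\}$.*

*Proof.* We may take $A=\mathbb F_p[t]$. Let $z_1,\dots,z_n$ generate $\Lambda$. For $a\ne0$ consider the finite set
$$Y_a=\Bigl\{y\in E(\bar K):ay=\sum b_iz_i\text{ with }\deg b_i<\deg a\Bigr\}.$$
Division with remainder gives $tY_a\subset Y_a+\sum\mathbb F_pz_i$. With $Y=\bigcup_aY_a$, it also gives $\Lambda'=\Lambda+(Y\cap E(K))$. Clearly $E_{\rm tors}\subset Y$.

Choose $K[t]$-generators $m_j$ of $M$ that include $m$ and the coordinate functions. Write
$$\tau m_i=\sum_j\sum_{l\le D}\theta_{ijl}t^lm_j.$$
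Let $\Sigma$ be the finite set consisting of $1$, the $\theta_{ijl}$, and the $m_j(t^lz_i)$ with $l\le D$. For an absolute value on $\bar K$, put
$$C=\max_{s\in\Sigma}|s|,\qquad \mu=\max_{j,\ y\in Y_a}|m_j(y)|.$$
Evaluating the relations on $Y_a$ gives $\mu^p\le C\max(\mu,C)$. Hence $\mu\le C$, independently of $a$.

If $h\Sigma\subset\mathcal F_c$, it follows that $h\,m_j(Y)\subset\mathcal F_c$ for all $j$. This proves (a). It also shows that $Y\cap E(K)$ is finite, which proves (b). ∎

## 3. Subrepresentations

For a homomorphism from $A$ to a field $\Omega$, put $M_\Omega=M\otimes_{K_0\otimes A}\Omega(\xi)$. Extend $\tau$ semilinearly for the $\Omega$-algebra map $\sigma:\xi_i\mapsto\xi_i^p$. In a basis, $\tau=\Phi\sigma$ for a matrix $\Phi$. Since $K=K_0K^p$, this matrix is invertible when the kernel of $A\to\Omega$ is zero or good.

*Submodules* and *homomorphisms* of the $M_\Omega$ are $\Omega(\xi)$-linear and compatible with $K$ and $\tau$.

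Propositions 3.1 and 3.2 are forms of the Tate and semisimplicity theorems of Taguchi, Tamagawa and Stalder [Tg, Tm, St]. We include proofs because we need them without a condition on $\operatorname{Lie}E$.

Let $\mathfrak p$ be good, and write $A_{\mathfrak p}=k[[\pi]]$ and $\Omega=k((\pi))$. The module
$$\widehat M=\varprojlim M/\mathfrak p^jM=\operatorname{Hom}_G(E[\mathfrak p^\infty],K^{\rm sep})$$
is finite free over $k(\xi)[[\pi]]$. The space $\widehat M[1/\pi]$ is obtained from $M_\Omega$ by extending scalars from $\Omega(\xi)$ to $k(\xi)((\pi))$.

**Proposition 3.1.** *Let $W\subset E[\mathfrak p^\infty]$ be a divisible $G$-stable $A$-submodule, and put $N=\operatorname{Hom}_G(W,K^{\rm sep})$. The kernel of $\widehat M[1/\pi]\to N[1/\pi]$ is spanned by a submodule of $M_\Omega$.*

*Proof.* By (K) and divisibility, $N$ is a free quotient of $\widehat M$, say of rank $s$. It suffices to show that the image of $M_\Omega$ in $N[1/\pi]$ has dimension at most $s$ over $\Omega(\xi)$.

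Let $N_j$ be the $A_{\mathfrak p}$-module of those $\varphi\in N$ with $\varphi(W)\subset\mathcal F_j$. Since $\pi W=W$, we have $N_j\cap\pi N=\pi N_j$. Hence $N_j/\pi N_j$ embeds in
$$N/\pi N=\operatorname{Hom}_G(W[\pi],K_1),\qquad K_1=K(W[\pi]).$$

This space has dimension $s[k:\mathbb F_p]$ over $K_0$. It has $K_0$-linear coordinates of the form
$$\varphi\mapsto\sum_{w\in W[\pi]}\operatorname{Tr}_{K_1/K_0}(u_w\varphi(w)).$$
After scaling, all $u_w$ lie in one $\mathcal F_{c'}$. The coordinates of elements of $N_j/\pi N_j$ are then polynomials of degree at most $j+c'$. As $N_j$ is $\pi$-adically separated,
$$\operatorname{rank}_{A_{\mathfrak p}}N_j\le\dim_k N_j/\pi N_j\le s\binom{j+c'+\delta}{\delta}.$$

Suppose that $m_1,\dots,m_l\in M$ have $\Omega(\xi)$-independent images. By Lemma 2.2(a) we may scale them so that these images lie in one $N_c$. Their products with the monomials of degree at most $j$ are $A_{\mathfrak p}$-independent elements of $N_{j+c}$. Therefore
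$$l\binom{j+\delta}{\delta}\le s\binom{j+c+c'+\delta}{\delta}.$$
Letting $j\to\infty$ gives $l\le s$. ∎

The Frobenius isogeny $E\to E^{(p^\nu)}$ is $A$-linear and identifies $\bar K$-points and Tate modules $G$-equivariantly.

**Proposition 3.2.** *Let $E,E'$ be abelian $A$-modules with motives $M,M'$, and let $\mathfrak p$ range over the primes good for both.*

(a) $\operatorname{Hom}(M'_F,M_F)\otimes_FF_{\mathfrak p}=\operatorname{Hom}_{F_{\mathfrak p}[G]}(V_{\mathfrak p}E,V_{\mathfrak p}E')$.

(b) *There is $\nu$, independent of $\mathfrak p$, such that for $R=\operatorname{Hom}_{A,K}(E,E'^{(p^\nu)})$ the map*
$$R\otimes_AA_{\mathfrak p}\to\operatorname{Hom}_{A_{\mathfrak p}[G]}(T_{\mathfrak p}E,T_{\mathfrak p}E')$$
*is surjective.*

*Proof.* (a) Apply Proposition 3.1 to graphs in $(E\times E')[\mathfrak p^\infty]$. Together with (K), this identifies the right side with $\operatorname{Hom}(M'_\Omega,M_\Omega)$, where $\Omega=F_{\mathfrak p}$.

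The space $\operatorname{Hom}(M'_{\bar\Omega},M_{\bar\Omega})$ is finite-dimensional over $\bar\Omega$, the fixed field of $\sigma$. Write its elements as matrices in bases defined over $F(\xi)$. Their least common denominator, normalized to be monic for a monomial order, is fixed by $\operatorname{Aut}(\bar\Omega/F)$. So some power of it lies in $F[\xi]$.

Every homomorphism over $\Omega$ thus has entries in $F(\xi)\otimes_F\Omega$. Expanding in an $F$-basis of $\Omega$ proves (a).

(b) Let $\varphi\in\operatorname{Hom}(M'_F,M_F)$. The module $N=(\varphi M'+M)/M$ is finite-dimensional over $K$. The chain $K\tau^\nu N$ stabilizes at an étale module. That module has finite endomorphism ring by (K), so some $a\ne0$ kills it. Thus $a\varphi$ maps $K\tau^\nu M'=M(E'^{(p^\nu)})$ into $M$.

Choose one $\nu$ that works for a basis of the $\varphi$. By (a), the image of $R\otimes_AA_{\mathfrak p}$ then has finite index.

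If $f\in R$ kills $E[\mathfrak p]$, then $f^*$ takes values in $\mathfrak pM$, so $f\in\mathfrak pR$. The map in (b) is therefore injective modulo $\mathfrak p$. Its image is saturated and of finite index, so it is surjective. ∎

The next result also controls almost all primes at once. For residual results on Drinfeld modules see [PT, PR], and for related isogeny finiteness for $A$-motives see [P2].

**Proposition 3.3.** *Let $E$ be strongly simple.*

(a) *For good $\mathfrak p$, every open subgroup of $G$ acts absolutely irreducibly on $V_{\mathfrak p}E$.*

(b) *For almost all $\mathfrak p$, the representation $E[\mathfrak p]$ is absolutely irreducible over $A/\mathfrak p$.*

(c) *For almost all $\mathfrak p$, the only $G$-stable commutative subalgebra of $\operatorname{End}_{A/\mathfrak p}(E[\mathfrak p])$ is $A/\mathfrak p$.*

*Proof.* Fix a basis of $M_F$. There is $0\ne b\in A$ such that this basis, the matrices $\Phi^{\pm1}$ and the action of $K$ specialize along every homomorphism from $A[1/b]$ to a field $\Omega$. Consider two kinds of objects over such $\Omega$:

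- **(I)** proper nonzero submodules of $M_\Omega$;
- **(II)** commutative subalgebras of $\operatorname{End}_{\Omega(\xi)}(M_\Omega)$ that strictly contain $K\otimes_{K_0}\Omega(\xi)$ and are stable under $X\mapsto\Phi\sigma(X)\Phi^{-1}$.

*These objects have bounded degree.* Write the Plücker vector $u$ of such a subspace with coprime polynomial entries. Stability says that $\sigma(u)$ is proportional to $\Psi u$, where $\Psi$ is a nonsingular polynomial matrix of degree at most a constant $c$ independent of $\Omega$.

The entries of $\sigma(u)$ are coprime, since their common zero locus is the preimage of that of $u$ under a finite map. So $\Psi u$ is a nonzero polynomial multiple of $\sigma(u)$. This gives $p\deg u\le\deg u+c$, hence $\deg u\le c$.

The subspace has a basis whose nonzero entries are Plücker coordinates up to sign, hence polynomials of degree at most $c$. Since $\sigma$ fixes $\Omega$, the conditions defining (I) and (II) are polynomial equations and inequations in the finitely many coefficients of such a basis. For each kind there is thus an $A[1/b]$-scheme of finite type that has an $\Omega$-point exactly when an object of that kind exists over $\Omega$.

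If there is no object over $\bar F$, this scheme has empty generic fibre. There is then no object over any extension of $F$, nor over any extension of $A/\mathfrak p$ for almost all $\mathfrak p$.

*Kind (I).* The module $M_F$ is simple with endomorphism ring $F$. So $M_{\bar F}=M_F\otimes_F\bar F$ is simple, and (K) gives (b). Moreover $M_{F_{\mathfrak p}}$ is simple, so $V_{\mathfrak p}E$ is irreducible by Proposition 3.1. Its commutant is $F_{\mathfrak p}$ by Proposition 3.2(a). The same holds over every finite extension of $K$, which proves (a).

*Kind (II).* An object over $\bar F$ would be defined over a finite extension of $F$. Complete at a prime above a good $\mathfrak q$ and intersect with the integral lattice. The resulting saturated $\tau$-submodule is étale, so (K) gives a $G$-stable commutative subalgebra of dimension greater than one in $\operatorname{End}(V)$, where $V=V_{\mathfrak q}E\otimes_{F_{\mathfrak q}}\bar F_{\mathfrak q}$.

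Its nilradical $\mathfrak n$ is zero, because $\mathfrak nV$ is a proper $G$-stable subspace. The algebra therefore has finitely many automorphisms, so an open subgroup of $G$ centralizes it. This contradicts (a). Now (K) gives (c). ∎

## 4. The ring generated by the Galois group

In §§4–5, $E=\prod E_i$ is a split module over $A=\prod A_i$. Let $\Theta$ be the closure of the image of $\mathbb F_p[G]$ in $\operatorname{End}_A(T(E))$. For primitive Drinfeld modules, the next theorem corresponds to [P3, §4], where it is deduced from open image theorems.

**Theorem 4.1.** *There is a coefficient ring $B\subset A$, with $A$ finite over $B$, that has the following properties.*

(a) *A prime of $A$ is good if and only if the prime of $B$ below it is good. Hence $T(E)=\prod_\lambda T_\lambda E$, where $\lambda$ runs over the good primes of $B$.*

(b) *The $B_\lambda$-span $\mathcal O_\lambda$ of $G$ in $\operatorname{End}(T_\lambda E)$ is an order in a central simple algebra over $Q_\lambda=\operatorname{Frac}B_\lambda$. For almost all $\lambda$ it is a matrix algebra over $B_\lambda$.*

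(c) *The ring $\Theta$ is open in $\mathcal O=\prod_\lambda\mathcal O_\lambda$.*

*Proof.* Until Step 6, assume that all $E_i$ have the same rank $r$. Spread them out over a common $U$, so that $a_v,d_v\in A$. Let $Z_U\subset A$ be the subring generated by all products $a_va_{v'}$.

**Step 1: $A$ is finite over $Z_U$.** Fix $i$. By Proposition 3.3(a) and (F2), some $a_v$ has nonzero $i$-th component. Let $v_j$ be $v$ viewed over the extension of degree $j$. In the $i$-th component,
$$\sum_{j\ge1}a_{v_j}X^j=\sum_\alpha\frac{m_\alpha\alpha X}{1-\alpha X},$$
where $\alpha$ runs over the distinct roots of $P_v$, with multiplicities $m_\alpha$. Some $m_\alpha$ is nonzero modulo $p$, so this function has a pole at $1/\alpha$.

By (F3), the $a_{v_j}$ are unbounded at every place of $\operatorname{Frac}A_i$ outside $\operatorname{Spec}A_i$. So are their squares. Hence $A_i$ is integral over the image of $Z_U$, which proves the claim.

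By the Artin–Tate lemma, $Z_U$ is finitely generated. Its normalization $B=B_U\subset A$ is a coefficient ring containing $Z_U$ with finite index.

**Step 2: $B$ does not depend on $U$.** Let $\lambda$ be a good prime of $B$, which means that all primes of $A$ above it are good. Put $A_\lambda=A\otimes_BB_\lambda$, so that $G$ acts through $\mathrm{GL}_r(A_\lambda)$. By (F2),
$$\operatorname{tr}(g)\operatorname{tr}(h)\in B_\lambda\qquad(g,h\in G).\tag{1}$$

Since $B$ is normal, $A/B$ is torsion-free over $B$. This gives a *membership test*: an element of $A$ lies in $B$ if its image in $A_\lambda$ lies in $B_\lambda$ for one prime $\lambda$ of each factor of $B$.

Let $U'\subset U$ be dense open and let $v,v'$ be points of $U$. Apply (1) and the test to $B_{U'}$, at primes that are good for $E_v$ and $E_{v'}$. We get $a_va_{v'}\in B_{U'}$. Thus $B_{U'}=B_U$.

**Step 3: proof of (a) and (b).** Let $\lambda$ be good and $\mathfrak p\mid\lambda$, and put $N=r^2$. By Proposition 3.3(a) and Burnside's theorem, some $g_1,\dots,g_N\in G$ form a basis of $\operatorname{End}(V_{\mathfrak p}E)$. Put
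$$D=\det\bigl(\operatorname{tr}(g_jg_l)\bigr)\in A_\lambda.$$
By (1), $D^2$ lies in $B_\lambda$, and it is nonzero. So the $g_j$ form a basis of $\operatorname{Mat}_r(A_\lambda\otimes_{B_\lambda}Q_\lambda)$.

By Cramer's rule, the coordinates of any $g\in G$ have the form $D_j(g)D/D^2$. The numerator is homogeneous of even degree in traces, so it lies in $B_\lambda$. Hence $\mathcal O_\lambda$ is an order in the $Q_\lambda$-algebra with basis $g_j$. This algebra becomes a matrix algebra over $\operatorname{Frac}A_{\mathfrak p}$, so it is central simple.

For almost all $\lambda$, Proposition 3.3(b) lets us choose the $g_j$ to be a basis modulo $\mathfrak p$. Then $D^2$ is a unit and $\mathcal O_\lambda$ is an Azumaya algebra. As $B_\lambda$ is complete with finite residue field, $\mathcal O_\lambda$ is a matrix algebra. This proves (b).

The determinant of $g\in G$ is its reduced norm, so it lies in $B_\lambda$. The membership test gives $d_v\in B$ for all $v$. Now (F1) gives (a).

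**Step 4: the traces.** Put $\widehat B=\prod_{\lambda\text{ good}}B_\lambda$. Let $\mathcal Z\subset\widehat B$ be the closed subring generated by the elements $\operatorname{tr}(g)\operatorname{tr}(h)$. We claim that $\mathcal Z$ is open.

For a finite set $S$ of good primes, let $\mathcal Z_S$ and $\mathcal Z^S$ be its projections to the factors inside and outside $S$. Shrink $U$ so that all primes in $S$ are good for every $E_v$. Then $\mathcal Z_S$ contains the image of $Z_U$, and so it is open by Step 2.

Next, finitely many products $a_va_{v'}$ generate $Z_U$. If $S$ contains all good primes that are bad for one of the points involved, then $\mathcal Z^S$ contains the image of $Z_U$ and is open. After enlarging $S$, we have $\mathcal Z^S=\prod_{\lambda\notin S}B_\lambda$.

The kernel of $\mathcal Z\to\mathcal Z_S$ is then a closed ideal $\prod_{\lambda\notin S}J_\lambda$ of $\mathcal Z^S$. Each $J_\lambda$ is nonzero, because $\mathcal Z_{S\cup\{\lambda\}}$ is open. The ring $\prod B_\lambda/J_\lambda$ is a quotient of the semilocal ring $\mathcal Z_S$, so $J_\lambda=B_\lambda$ for almost all $\lambda$.

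This proves the claim. Thus $\mathcal Z\supset\mathfrak f\widehat B$ for an ideal $\mathfrak f\subset B$ of finite index.

**Step 5: proof of (c).** We use an identity of Razmyslov [Ra] for the Capelli polynomial
$$c(X;Y)=\sum_{s\in S_N}\operatorname{sgn}(s)\,Y_0X_{s(1)}Y_1\cdots X_{s(N)}Y_N.$$
This polynomial is multilinear, and alternating in $X_1,\dots,X_N$. On $r\times r$ matrices, which form a free module of rank $N$, the operator $X\mapsto gXh$ has trace $\operatorname{tr}(g)\operatorname{tr}(h)$. Therefore
$$\operatorname{tr}(g)\operatorname{tr}(h)\,c(X;Y)=\sum_{j=1}^Nc(X_1,\dots,gX_jh,\dots,X_N;Y).$$

Let $I$ be the closed additive span of the values of $c$ on $\Theta$. It is a two-sided ideal of $\Theta$, and the identity shows $\mathcal ZI\subset I$.

The closed $\widehat B$-span of $I$ is a two-sided ideal $I'=\prod I'_\lambda$ of $\mathcal O$. By multilinearity, $I'_\lambda$ contains all values of $c$ on $\mathcal O_\lambda$.

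On a matrix algebra, $c$ takes the value $e_{11}$. Indeed, let the $X_j$ be all the matrix units, and choose matrix units $Y_j$ that link them in order. Hence $I'_\lambda$ is nonzero, and so open, for every $\lambda$. It equals $\mathcal O_\lambda$ whenever $\mathcal O_\lambda$ is a matrix algebra. Thus $I'$ is open, and $\mathfrak fI'\subset I\subset\Theta$ proves (c).

**Step 6: unequal ranks.** Group the $E_i$ by rank, and let $B$ be the product of the rings obtained for the groups. Only (c) needs proof. Let $r$ be the largest rank. The Capelli polynomial with $N=r^2$ vanishes on smaller matrices. So the ideal $I\subset\Theta$ is supported on the rank $r$ part of $\mathcal O$, and is open there by Step 5. The projection of $\Theta$ to the remaining part is open by induction. ∎

## 5. Cohomology

We use two results from group theory.

**(LP)** [LP, Theorem 0.2]. For each $r$ there is $J(r)$ with the following property. Every finite subgroup $X$ of $\mathrm{GL}_r$ over a field of characteristic $p$ has normal subgroups $X_3\subset X_2\subset X_1$ such that $[X:X_1]\le J(r)$, the group $X_1/X_2$ is a product of nonabelian simple groups, $X_2/X_3$ is abelian, and $X_3$ is a $p$-group.

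**(P)** [P1, Theorem 0.2]. Let $X$ be a compact subgroup of a finite product $\prod\mathbf G_j(F_j)$, where each $\mathbf G_j$ is a connected absolutely simple adjoint group over a local field $F_j$. Suppose that $X$ is Zariski dense in each factor. Then $X$ is isomorphic to a compact subgroup of another such product $\prod\mathbf H_l(F'_l)$, in such a way that its closed commutator subgroup is the image of an open subgroup of the product of simply connected covers $\prod\widetilde{\mathbf H}_l(F'_l)$.

In (P), the *topological abelianization of $X$ has finite exponent*. Indeed, the covering map on points is proper, and its cokernel is abelian of finite exponent. The preimage of $X$ is compact, so the open subgroup in (P) has finite index in it.

Put $\Gamma=\operatorname{Gal}(L/K)$. Cohomology is continuous. Recall Sah's lemma: if a central element acts on a module by a scalar $z$, then $z-1$ kills its cohomology.

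**Theorem 5.1.** *There are integers $e_{\mathfrak p}\ge0$, almost all zero, such that $\mathfrak p^{e_{\mathfrak p}}$ kills $H^1(\Gamma,E[\mathfrak p^j])$ for every good $\mathfrak p$ and every $j$.*

*Proof.* **Almost all primes.** For good $\mathfrak q$, let $X_{\mathfrak q}$ and $PX_{\mathfrak q}$ be the images of $\Gamma$ in $\mathrm{GL}(E[\mathfrak q])$ and $\mathrm{PGL}(E[\mathfrak q])$. Apply (LP) to $X_{\mathfrak q}$. For almost all $\mathfrak q$, Proposition 3.3(b) forces $X_3=1$, and Proposition 3.3(c) then forces $X_2$ to be scalar. So the abelianizations of all the $PX_{\mathfrak q}$ have order at most one constant $J$.

Fix a point $v$. For almost all $\mathfrak p$, the representation $W=E[\mathfrak p]$ is irreducible and $d_v$ is a unit of order greater than $J$ modulo $\mathfrak p$. For such $\mathfrak p$, taking determinants shows:

$(*)$ *The action of $\Gamma$ on $W$ does not factor through any $PX_{\mathfrak q}$.*

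In particular $X_{\mathfrak p}$ contains a nontrivial scalar, so $H^1(X_{\mathfrak p},W)=0$.

Let $N_0=\ker(\Gamma\to X_{\mathfrak p})$, and suppose that $\varphi:N_0\to W$ is a nonzero continuous equivariant homomorphism. Impose triviality on the groups $E[\mathfrak q^l]$ one at a time, each after $E[\mathfrak q^{l-1}]$. This gives a chain $N_0\supset N_1\supset\cdots$ of open normal subgroups of $\Gamma$ with trivial intersection. Each $N_i/N_{i+1}$ embeds equivariantly in some $\mathrm{GL}(E[\mathfrak q])$ or $\operatorname{End}(E[\mathfrak q])$. So conjugation on it factors through $PX_{\mathfrak q}$.

Choose $i$ with $\varphi(N_i)\ne0$ and $\varphi(N_{i+1})=0$. Then $\varphi(N_i)$ spans $W$, and $\Gamma$ acts on it through some $PX_{\mathfrak q}$. This contradicts $(*)$.

Inflation–restriction now gives $H^1(\Gamma,W)=0$. Induction on $j$ gives $H^1(\Gamma,E[\mathfrak p^j])=0$.

**A fixed prime $\mathfrak p$.** Choose a Frobenius element $\gamma_0$ at a point where $\mathfrak p$ is good, and replace it by a power that is trivial on $E[\mathfrak p]$. Put $\gamma=\gamma_0^{p^n}$, where $p^n$ is at least every rank. Then $\gamma=\gamma_v$ for a point $v$, and $\gamma$ is diagonalizable over $\bar F_{\mathfrak q}$ on every $V_{\mathfrak q}E$.

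Write $\gamma=su$ in the procyclic group it generates, with $s$ of order prime to $p$ and $u$ pro-$p$. Then $s$ is trivial on $T_{\mathfrak p}E$, and $u$ is trivial on every $E[\mathfrak q]$.

Let $S$ be a finite set of good primes containing $\mathfrak p$, those that are bad for $E_v$, and those above which two distinct roots of the relevant component of $P_v$ become congruent. For $\mathfrak q\notin S$, the element $s$ acts on each eigenspace of $\gamma$ by the Teichmüller representative of the eigenvalue. So $s$ and $\gamma$ have the same eigenspaces, and hence the same centralizer in $\mathrm{GL}(T_{\mathfrak q}E)$.

Let $\Gamma_S$ be the image of $\Gamma$ on $\prod_{\mathfrak q\in S}T_{\mathfrak q}E$, and let $N$ be the kernel. An element of $N$ that commutes with $s$ then commutes with $\gamma$. We bound the outer terms of the exact sequence
$$H^1(\Gamma_S,E[\mathfrak p^j])\to H^1(\Gamma,E[\mathfrak p^j])\to\operatorname{Hom}_\Gamma(N,E[\mathfrak p^j]).$$

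*The right term.* Let $\varphi$ belong to it. Let $P\subset N$ be the normal pro-$p$ subgroup of elements trivial on all $E[\mathfrak q]$. The element $s$ acts trivially on $\varphi(P)$. Fixed points lift under coprime action, so the centralizer of $s$ in $P$ surjects onto $\varphi(P)$. This centralizer commutes with $\gamma$. Hence $(\gamma-1)\varphi(P)=0$.

For $g\in N$, the commutator $ugu^{-1}g^{-1}$ lies in $P$. Thus
$$(\gamma-1)\varphi(g)=(u-1)\varphi(g)\in\varphi(P).$$
So $(\gamma-1)^2\varphi=0$, and the nonzero element $P_v(1)^2$ kills $\varphi$.

*The left term.* For $\mathfrak q\in S$, let $\mathbf G_{\mathfrak q}$ be the identity component of the Zariski closure of $\Gamma$ in $\mathrm{GL}(V_{\mathfrak q}E)$. By Proposition 3.3(a) it acts absolutely irreducibly. So it is reductive and its centre consists of scalars.

Let $\Gamma_S^0$ be the open subgroup of $\Gamma_S$ that maps into all $\mathbf G_{\mathfrak q}$. Let $X$ be its image in the product of their adjoint groups. After finite extensions of the local fields, (P) applies to $X$. So the topological abelianization of $X$ has finite exponent.

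The determinant on $T_{\mathfrak p}E$ has infinite order on $\Gamma_S^0$ by (F3), so it does not factor through $X$. Some element of $\ker(\Gamma_S^0\to X)$ therefore acts on $T_{\mathfrak p}E$ by a scalar $z\ne1$. This element is scalar at every prime of $S$, hence central in $\Gamma_S$. So $z-1$ kills the left term.

Thus $(z-1)P_v(1)^2$ kills $H^1(\Gamma,E[\mathfrak p^j])$ for all $j$. ∎

## 6. Proof of Theorem A

A finite extension of $K$ replaces $\Delta_x$ by an open subgroup, so we may make such extensions freely. For a connected subgroup $H$ and good $a,b$, the map
$$b:((ab)^{-1}H)^0\longrightarrow(a^{-1}H)^0\tag{2}$$
is surjective, since it has finite kernel and both groups are connected of the same dimension.

### 6.1. The upper bound

**Lemma 6.1.** *If $H$ is connected and $x\in H+E_{\rm tors}$, then $\Delta_x\cap T(H)$ has finite index in $\Delta_x$.*

*Proof.* We may assume that $H$ is defined over $K$ and that $x=h+y$, with $h\in H(K)$ and $y\in E(K)$ torsion. Write $y=y'+y''$ in $Ay$, where $y'$ is good torsion and all good elements act bijectively on $Ay''$. Both summands have compatible division points over $L$. So $\kappa_x=\kappa_h$ on $G_L$.

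By (2), we can choose the division points $h_a$ in the $G$-stable groups $(a^{-1}H)^0$. Then $\kappa_h$ takes values in $T(H)$. ∎

### 6.2. Reduction to a split module

Let $f:E'\to E$ be an $A$-linear isogeny over $K$, and let $x'\in E'(K)$ satisfy $f(x')=x$. Then $f$ maps good torsion onto good torsion and embeds $T(E')$ in $T(E)$. The fields $L$ therefore agree, and $f(\Delta_{x'})=\Delta_x$.

The map $H'\mapsto f(H')$ is an inclusion-preserving bijection on connected subgroups. It preserves specialness, and it preserves the property of containing the given point modulo torsion.

Moreover, $f$ maps $(a^{-1}H')^0$ onto $(a^{-1}fH')^0$. So the image of the $a$-torsion of the first group has index at most $\#\ker f(\bar K)$ in the $a$-torsion of the second. Thus $f(T(H'))$ has finite index in $T(fH')$, and Theorem A is invariant under isogeny.

Rename the original coefficient ring $A_0$. By Lemma 2.1 we may assume that $E$ is split over a ring $A$ finite over $A_0$. Write $T^0$ and $\Delta_x^0$ for the objects defined using $A_0$, and keep the word *special* for the notion defined using $A_0$.

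Write $T$, $L$ and $\Delta_x$ for the objects defined using $A$. Let $B$ be as in Theorem 4.1. By part (a) of that theorem, every good element of $A$ divides a good element of $B$. So $B$ defines the same objects $T$, $L$ and $\Delta_x$.

The projection $\mathrm{pr}:T(E)\to T^0(E)$ omits finitely many factors $T_{\mathfrak p}E$. For connected $H$ we have
$$\mathrm{pr}(T(H))=T^0(H),\qquad \mathrm{pr}(\Delta_x)\subset\Delta_x^0.\tag{3}$$
The equality follows from (2) and compactness. The inclusion holds because the torsion field for $A_0$ is contained in $L$.

**Lemma 6.2.**

(a) *A connected $G$-stable subgroup is special if and only if it is $B$-stable.*

(b) *If $H_1,H_2$ are special and $T^0(H_2)$ contains an open subgroup of $T^0(H_1)$, then $H_1\subset H_2$.*

*Proof.* (a) A connected $B$-stable subgroup is special by (D). Conversely, let $H$ be special and $G$-stable. Its group of good torsion points is stable under $\Theta$. By Theorem 4.1(c) it is stable under an ideal $\mathfrak f\subset B$ of finite index. By density, $\mathfrak fH\subset H$. For a non-zero-divisor $b\in\mathfrak f$ we get $bH=H$, and hence $BH=BbH\subset H$.

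(b) The statement does not depend on $K$. Enlarge $K$ so that both groups are defined over it, and take the corresponding ring $B$. By (a), $T(H_i)=\prod_\lambda T_\lambda H_i$. The hypothesis and (3) give $T_\lambda H_1\subset T_\lambda H_2$ for almost all $\lambda$. So $H_1[\lambda]\subset H_2$ for almost all $\lambda$, and (D) gives $H_1\subset H_2$. ∎

### 6.3. The lower bound

Let $H$ be the identity component of the Zariski closure $\overline{Bx}$. It is stable under $B$ and $G$, so it is special. Some non-zero-divisor $b\in B$ kills the finite module $\overline{Bx}/H$. Put $z=bx\in H$. Since $bH=H$, we have $x\in H+E_{\rm tors}$, and $Bz$ is Zariski dense in $H$.

**Proposition 6.3.** *The group $\Delta_z$ is open in $T(H)$.*

*Proof.* Division points of $z$ by elements of $B$ can be chosen in $H$, so $\Delta_z\subset T(H)$. After a finite purely inseparable extension of $K$, the group $H$ is an abelian $B$-module over $K$. This does not change $G$, and we keep the same $B$.

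By Proposition 3.2(b), there is a Frobenius twist $E'=E^{(p^\nu)}$ with the following property. Put $R=\operatorname{Hom}_{B,K}(H,E')$ and $R_\lambda=R\otimes_BB_\lambda$. Then for every good $\lambda$, every $B_\lambda[G]$-map $T_\lambda H\to T_\lambda E$ comes from $R_\lambda$.

Since $Bz$ is dense in $H$, evaluation at $z$ identifies $R$ with a finitely generated submodule $\Lambda\subset E'(K)$. Let $\Lambda'$ be its division hull in $E'(K)$. The map $f\mapsto f\circ\kappa_z$ is the composite
$$R/\lambda^jR\to\Lambda'/\lambda^j\Lambda'\to E'(K)/\lambda^jE'(K)\to H^1(G,T_\lambda E/\lambda^j)\to\operatorname{Hom}(G_L,T_\lambda E/\lambda^j).$$

The kernel of the first arrow is killed by the annihilator of $\Lambda'/\Lambda$, which is finite by Lemma 2.2(b). The second arrow is injective because $E'(K)/\Lambda'$ is torsion-free. The third is injective by the Kummer sequence for a good element of order $j$ at $\lambda$. The kernel of the fourth is isomorphic to $H^1(\Gamma,E[\lambda^j])$, which Theorem 5.1 bounds.

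Hence there are integers $c_\lambda\ge0$, almost all zero, such that for all $f\in R_\lambda$ and all $j$,
$$f(\Delta_z)\subset\lambda^jT_\lambda E\quad\Longrightarrow\quad\lambda^{c_\lambda}f\subset\lambda^jR_\lambda.\tag{4}$$
Here $f$ acts on the $\lambda$-component.

Let $D_\lambda\subset T_\lambda H$ be the $\mathcal O_\lambda$-module generated by the projection of $\Delta_z$. Suppose that it has infinite index. By Theorem 4.1(b), $V_\lambda H$ is a semisimple representation. So some nonzero $B_\lambda[G]$-map $T_\lambda H\to T_\lambda H\subset T_\lambda E$ kills $D_\lambda$. This contradicts (4) for large $j$. Thus every $D_\lambda$ is open.

For almost all $\lambda$ we have $c_\lambda=0$ and $\mathcal O_\lambda$ is a matrix algebra. Suppose that $D_\lambda\ne T_\lambda H$ for such a $\lambda$. Under Morita equivalence, $D_\lambda$ becomes a proper submodule of a free $B_\lambda$-module. So there is an $\mathcal O_\lambda$-map $T_\lambda H\to T_\lambda E$ that is nonzero modulo $\lambda$ and sends $D_\lambda$ into $\lambda T_\lambda E$. This contradicts (4) with $j=1$.

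Thus $\prod D_\lambda$ is open in $T(H)$. Finally, $\Delta_z$ is closed and $G$-stable, so it is a $\Theta$-module. By Theorem 4.1(c), $\Theta\supset\mathfrak f\mathcal O$ for an ideal $\mathfrak f\subset B$ of finite index. So $\Delta_z$ contains the open subgroup $\prod\mathfrak fD_\lambda$. ∎

### 6.4. Conclusion

We have $\Delta_z=b\Delta_x$, and $b$ is injective on $T(E)$. By Proposition 6.3, $\Delta_x$ contains an open subgroup of $T(H)$. By (3), $\Delta_x^0$ contains an open subgroup of $T^0(H)$. With Lemma 6.1, this shows that $\Delta_x^0$ and $T^0(H)$ are commensurable.

Let $H'$ be any special subgroup with $x\in H'+E_{\rm tors}$. By Lemma 6.1, $T^0(H')$ contains an open subgroup of $\Delta_x^0$, hence one of $T^0(H)$. Lemma 6.2(b) gives $H\subset H'$. This proves parts 1 and 2, with
$$H_x=(\overline{Bx})^0.\tag{5}$$
Part 3 follows from part 2 and Lemma 6.2(b), applied with $H_1=E$. ∎

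## 7. Corollaries and examples

**Proof of Corollary B.** Choose isogenies $h_i:\phi_i'\to\phi_i$ from strongly simple $A_i'$-modules as in Lemma 2.1. Let $B$ be the ring attached to the split module $\prod(\phi'_i)^{d_i}$.

Suppose that one factor $B_0$ of $B$ acts nontrivially on a copy of $\phi'_i$ and on a copy of $\phi'_j$, with $i\ne j$. For a good prime $\lambda$ of $B_0$, their rational Tate modules are nonzero modules over the same simple algebra. Proposition 3.2(b) then gives $0\ne f\in\bar K[\tau^{\pm1}]$ with $f\phi'_{i,b}=\phi'_{j,b}f$ for all $b\in B_0$.

For $l=i,j$, choose a nonzero element $a_l$ of the coefficient ring of $\phi_l$ that kills $\ker h_l(\bar K)$. Then $h_l^*=\phi'_{l,a_l}h_l^{-1}$ lies in $\bar K[\tau^{\pm1}]$. Choose a nonconstant $b\in B_0$ that is divisible by $a_l$ in $A'_l$ for both $l$.

The element $\alpha_l=h_l\phi'_{l,b}h_l^{-1}$ lies in $\bar K[\tau^{\pm1}]$ and commutes with $\phi_l$. It has the same order and degree in $\tau$ as $\phi'_{l,b}$, so it is an endomorphism of $\phi_l$ of positive degree. Now $h_jfh_i^*$ intertwines $\alpha_i$ and $\alpha_j$, contrary to hypothesis.

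So $B$ contains the projection onto each $(\phi'_i)^{d_i}$. By (5) and minimality, $H_x=\prod H_{x_i}$. Theorem A shows that the subgroup $\Delta_x\subset\prod\Delta_{x_i}$ has finite index. ∎

**Proof of Corollary C.** Put $A=\mathbb F_q[t]$. Each $C^{\otimes n}$ has rank one, so it is strongly simple. The group $G$ acts on its Tate module by $\chi^n$, where the Carlitz character $\chi$ has open image in $\widehat A^\times$ by Carlitz–Hayes theory [Hy]. The ring $B$ attached to $\prod(C^{\otimes n_i})^{d_i}$ lies in $A^l$, embedded diagonally on each group of equal factors. We show that $B=A^l$.

In rank one, $\mathcal O=\widehat B$. For $\mathfrak p$ of large degree, $\chi(G)$ contains the factor $A_{\mathfrak p}^\times$. So $\widehat B$ contains the elements $(u^{n_i}-1)_i\in A_{\mathfrak p}^l$, supported at $\mathfrak p$, for all $u\in A_{\mathfrak p}^\times$.

Write $A_{\mathfrak p}=k[[\pi]]$ with $\#k=p^f$. For large $f$, a congruence $n_ip^j\equiv n_{i'}\pmod{p^f-1}$ with $0\le j<f$ forces $j=0$ and $i=i'$. So for a generator $u$ of $k^\times$, the $u^{n_i}$ are pairwise nonconjugate generators of $k$ over $\mathbb F_p$. This gives $k^l\subset\widehat B$. Taking $u=1+\pi$ supplies a uniformizer in every factor.

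Thus $\widehat B$ contains $A_{\mathfrak p}^l$. So $A^l$ has degree one over $B$, and $B=A^l$.

By (5), $H_x$ is a product of $A$-stable subgroups $H_i\subset(C^{\otimes n_i})^{d_i}$. The module $\mathcal M$ of $C^{\otimes n_i}$ is simple with endomorphism ring $F$. Hence the coordinates on a proper $H_i$ would satisfy a nontrivial $A$-linear relation. This contradicts the independence of the points. So $H_x=E$, and Theorem A applies. ∎

**Example 7.1 (submodules do not suffice).** Let $A=\mathbb F_p[t]$, with
$$\phi_t=\theta+\tau,\qquad\psi_t=(\theta^{1/p}+\tau)^p.$$
Here $\psi$ is a Frobenius twist of $\phi$ in the sense of [DF]. We have $\tau\psi_t=\phi_{t^p}\tau$, so $H=\{(y^p,y)\}$ is special in $\phi\times\psi$. No nonconstant element of $A$ stabilizes $H$.

Let $x\in H$ be non-torsion. Then $Ax$ is Zariski dense in $\phi\times\psi$, because the two factors have different ranks. Nevertheless $H_x=H$, so $\Delta_x$ is not open.

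**Example 7.2 (semisimplicity is needed).** This is an analogue of the deficient points of Jacquinot and Ribet [JR]. Let $C$ be the Carlitz $\mathbb F_p[t]$-module over $K_1=\mathbb F_p(\theta)$, and let $z\in C(K_1)$ be non-torsion. Define $M_z=K_1[t]e_0\oplus K_1[t]e_1$ by
$$\tau e_0=e_0,\qquad\tau e_1=(t-\theta)e_1+ze_0.$$

Let $a$ be monic of degree $n\ge1$. By (K) there is a $K_1[\tau]$-linear map $\ell:M_z/aM_z\to K_1^{\rm sep}$ with $\ell(t^ie_0)=0$ for $i<n-1$ and $\ell(t^{n-1}e_0)=1$. The relation $\ell(ae_1)=0$ reads $C_a(\ell(e_1))=z$.

The module $M(C)\otimes_{K_1[t]}M_z$ is an extension of $M(C^{\otimes2})$ by $M(C)$. So it is the motive of an abelian $t$-module $E_2$ of dimension three. By the tensor compatibility in (K), the torsion field of $E=C\times E_2$ contains all division points of $z$.

Let $y$ be the generic point of $E_2$, and put $K=K_1(y)$ and $x=(z,y)$. Then $\Delta_x$ projects trivially to $T(C)$, so it is not open.

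On the other hand, torsion translates of special subgroups are defined over $\bar K_1$. One that contains $x$ therefore contains $\{z\}\times E_2$. Since $z$ is non-torsion, it must be all of $E$. So $H_x=E$, and parts 2 and 3 of Theorem A fail for this $E$.
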